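\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal support of bidegree distributions \\ via graph superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The bidegree distribution of a graph is the joint law of the degrees at the two ends of a random link. Czabarka, Rauh, Sadeghi, Short, and Sz\'ekely asked how many different degree pairs can occur on the links of a graph with $n$ nodes. They placed the maximum asymptotically between $\frac12\binom n2$, which the half graph attains, and $\frac{13}{24}\binom n2$. In this article we prove that it equals $\frac{12}{23}\binom n2+O(n)$. The lower bound is given by an explicit superposition of nine layers, and the upper bound follows by cutting an arbitrary graph into layers of similar types. We also show that a nearly optimal graph has about $\frac{20}{23}n$ distinct degrees, and describe how they are distributed.
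\end{abstract}

\section{Introduction}

\paragraph{Overview and objectives.}
A standard way to describe correlations in a network is to record, for each pair of integers $s\le t$, the number of links joining a node of degree $s$ to a node of degree $t$. This list is called the joint degree vector, and after normalization it gives the bidegree distribution. It determines the assortativity of the network \cite{Newman}, serves as the input of network generators \cite{MKFV,SP}, and is the sufficient statistic of an exponential random graph model \cite{SR}. For a graph with $n$ nodes the vector has $\binom n2$ entries. The degrees which index the entries are produced by the very links which the entries count, and this forces many entries to vanish.

Czabarka, Rauh, Sadeghi, Short, and Sz\'ekely \cite{CRSSS} posed the problem of finding the largest possible number $N_n$ of nonzero entries. This number limits how many parameters of the exponential model can be estimated from one observed graph. They proved that
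\begin{equation}
\label{eq:Known}
 \Big(\frac12-o(1)\Big)\binom n2 \ \le\ N_n \ \le\ \Big(\frac{13}{24}+o(1)\Big)\binom n2 .
\end{equation}
To our knowledge neither constant has been improved since. Our objective is to close the gap.

\paragraph{Main contributions.}
We show that neither constant in \eqref{eq:Known} is sharp, and that the correct one is $\frac{12}{23}$. The bidegree distribution of a graph with $n\ge5$ nodes has at most $\frac{12}{23}n^2$ atoms, and an explicit graph attains this bound up to a linear term (Theorem~\ref{the:Support}). Hence $N_n=\frac{6}{23}n^2+O(n)$ (Theorem~\ref{the:JDV}). The half graph, which gives the lower bound in \eqref{eq:Known}, has as many distinct degrees as possible. It turns out to be better to give up the lowest $\frac3{23}n$ degrees, and to spend the released nodes on doubling some intermediate degree classes. Every nearly optimal graph does so (Theorem~\ref{the:Stability}).

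Our construction can be compared with the description of bidegree distributions in graph superpositions due to Bloznelis, Karjalainen, and Leskel\"a \cite{BKL}. They attribute each link to the single layer which produces it, and write the degree of each end as the contribution of this layer plus the contribution of the other layers. In our construction, seven layers produce new degree pairs, and two more layers serve only to shift the degrees so that these pairs stay distinct. The layers in \cite{BKL} are Bernoulli random graphs. Ours are deterministic, because the support depends on the exact values of the degrees.

\paragraph{Related work.}
The closest earlier work is \cite{CRSSS}. From there we borrow the use of a continuous relaxation, and the observation that a degree $s$ held by a single node occurs in at most $s$ degree pairs. The partition into three parts in Lemma~\ref{the:Layers} is modeled on the classical counting argument behind the Erd\H{o}s--Gallai inequalities \cite{EG}. We supplement it with a term which measures the repeated degree pairs forced by nodes of very high degree. The vectors which are joint degree vectors of graphs are characterized in \cite{CDEM,PH,SP}. Extreme values of degree correlations are studied in \cite{HL,HOS}. Superpositions of Bernoulli random graphs are analyzed in \cite{BL}, and their limiting bidegree distribution is derived in \cite{BKL}. The proofs below are self-contained.

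\subsection{Notations}

\paragraph{Sets and numbers.}
We write $\abs{A}$ for the cardinality of a finite set $A$, and for the Lebesgue measure when $A$ is a union of real intervals. The indicator of a statement $A$ is $1(A)$, and $x_+=\max\{x,0\}$.

\paragraph{Graphs.}
Graphs are finite, undirected, and simple, except that loops and multiple links appear at intermediate stages of the construction in Section~\ref{sec:Model}. There a loop adds \emph{one} to the degree of its node. The link set of $G$ is $E(G)$, and the degree of node $i$ is $\deg_G(i)$.

\section{Bidegree distributions and their supports}

\subsection{Empirical quantities}

Let $G$ be a graph with $n$ nodes. For $0\le s\le n-1$, the \emph{degree class} $V_s$ is the set of nodes of degree $s$, and $n_s=\abs{V_s}$. Let $e(s,t)$ be the number of ordered pairs of adjacent nodes in $V_s\times V_t$. Then $e(s,t)=e(t,s)$ and
\begin{equation}
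\label{eq:SizeBias}
 \sum_t e(s,t) \ =\ s\,n_s .
\end{equation}
If $G$ has a link, its \emph{bidegree distribution} is $f_G(s,t)=e(s,t)/(2\abs{E(G)})$, and \eqref{eq:SizeBias} says that the marginals of $f_G$ are obtained by size-biasing the degree distribution. The size of the support of $f_G$, and the number of nonzero entries in the joint degree vector, are
\[
 S(G)=\abs{\{(s,t): e(s,t)>0\}},
 \qquad
 N(G)=\abs{\{(s,t): s\le t,\ e(s,t)>0\}} .
\]
Because $e(s,s)>0$ requires $n_s\ge2$, at most $n/2$ atoms lie on the diagonal. Therefore
\begin{equation}
\label{eq:SN}
 S(G)\ \le\ 2N(G)\ \le\ S(G)+\frac n2 .
\end{equation}
We denote by $N_n$ the maximum of $N(G)$ over all graphs with $n$ nodes.

\subsection{Layer quantities}

Suppose that $G$ is the union of link-disjoint layers $G_1,\dots,G_r$, whose node sets may overlap. Let $(I,J)$ be a uniformly random ordered pair of adjacent nodes, and let $K$ be the index of the layer containing $\{I,J\}$. As in \cite{BKL}, the bidegree distribution is the law of
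\begin{equation}
\label{eq:Representation}
 \Big(\deg_{G_K}(I)+\sum_{k\ne K}\deg_{G_k}(I),\ \ \deg_{G_K}(J)+\sum_{k\ne K}\deg_{G_k}(J)\Big).
\end{equation}
Thus $\supp f_G$ is the union over $k$ of the supports of \eqref{eq:Representation} conditioned on $K=k$. A layer acts in two ways. It contributes atoms of its own, and it moves the atoms contributed by the other layers. A layer can therefore be useful even if all of its own atoms are already present.

\section{Graph superposition model}
\label{sec:Model}

We use two kinds of layers. Let $A$ and $A'$ be finite sets of integers which are either equal or disjoint. The \emph{complete layer} $C(A,A')$ joins every element of $A$ to every element of $A'$. If $\abs{A}=\abs{A'}=r$, the \emph{half layer} $H(A,A')$ joins the $i$-th smallest element of $A$ to the $j$-th smallest element of $A'$ whenever $i+j>r$. When $A=A'$, these layers contain loops but no multiple links. In a half layer, the $i$-th smallest element of either set has degree $i$. The usual half graph is $H(A,A)$ without its loops, and it has $\floor{r^2/4}$ links.

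Fix an integer $h\ge1$, and partition $\{3h+1,\dots,23h\}$ into the blocks
\begin{align*}
 B_1&=\{3h+1,\dots,7h\}, & B_2&=\{7h+1,\dots,9h\},\\
 B_3&=\{9h+1,\dots,10h\}, & B_4&=\{10h+1,\dots,16h\},\\
 B_5&=\{16h+1,\dots,20h\}, & B_6&=\{20h+1,\dots,23h\}.
\end{align*}
Let $M=B_2\cup B_4$, $U=B_3\cup B_5\cup B_6$, and $D=B_2\cup B_3$, so that $\abs{M}=\abs{U}=8h$ and $\abs{D}=3h$. The seven \emph{primary layers} are
\begin{gather*}
 G_1=C(U,U),\quad G_2=C(U,M),\quad G_3=C(B_1,B_6),\quad G_4=C(B_2,B_4),\\
 G_5=H(B_1,B_5),\quad G_6=H(B_2,B_2),\quad G_7=H(B_4,B_4),
\end{gather*}
and the two \emph{shifting layers} are
\[
 G_8=H(D,B_6),\qquad G_9=H(B_3,B_3).
\]
A graph $\Gamma_h$ is obtained in three steps.
\begin{enumerate}[(a)]
\item Superpose $G_1,\dots,G_9$, keeping multiple links and loops.
\item Add a node $0$, and replace each loop at a node $s$ by a link $\{s,0\}$.
\item Split each $s\in D$ into two nodes $s'$ and $s''$. A double link between $s\in D$ and $t\notin D$ becomes $\{s',t\},\{s'',t\}$. A double link between $s,t\in D$ becomes $\{s',t'\},\{s'',t''\}$. Of the remaining links at $s$, an arbitrarily chosen half is attached to $s'$ and the other half to $s''$.
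\end{enumerate}
We verify in Section~\ref{sec:Lower} that step (c) can be carried out and yields a simple graph. The labels are chosen so that every node originating from $s\ne0$ has degree exactly $s$.

\begin{remark}
Every link of a shifting layer repeats a link of a primary layer. The shifting layers are needed for the following reason. Consecutive classes of two nodes must differ by two in total degree, and consecutive classes of one node must differ by one. The primary layers only provide a difference of one in $B_2$, and no difference at all in $B_3$ and $B_6$.
\end{remark}

\section{Main results}

\subsection{Support of the bidegree distribution}

The first result shows that the graphs $\Gamma_h$ are optimal up to a linear term.

\begin{theorem}
\label{the:Support}
\begin{enumerate}[(i)]
\item For every $h\ge1$, $\Gamma_h$ is a simple connected graph with $23h+1$ nodes, and $S(\Gamma_h)\ge 276h^2-4h$.
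\item Every graph $G$ with $n\ge5$ nodes satisfies
\[
 S(G)\ \le\ 276\Big(\frac{n}{23}\Big)^2 \ =\ \frac{12}{23}\,n^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Joint degree vectors}

The next result solves the problem of \cite{CRSSS} asymptotically.

\begin{theorem}
\label{the:JDV}
For all $n\ge5$,
\[
 \frac{6}{23}n^2-13n\ \le\ N_n\ \le\ \frac{6}{23}n^2+\frac n4 .
\]
In particular, $N_n/\binom n2\to\frac{12}{23}$ as $n\to\infty$.
\end{theorem}

The gain over the half graph is visible at moderate sizes. The graph $\Gamma_3$ has $70$ nodes and $N(\Gamma_3)\ge1236$, whereas the half graph with $70$ nodes has only $1225$ links.

\subsection{Degrees in nearly optimal graphs}

Define a set of admissible class sizes by
\[
 \mathcal K(x)=
 \begin{cases}
 \{0\}, & 0\le x<3,\\
 \{1,2\}, & 3\le x<8,\\
 \{2\}, & 8\le x<10,\\
 \{1\}, & 10\le x<23.
 \end{cases}
\]
In a graph with $n$ nodes, call $s\in\{0,\dots,n-1\}$ \emph{exceptional} if $n_s\notin\mathcal K(23s/n)$.

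\begin{theorem}
\label{the:Stability}
There is an absolute constant $c_0$ such that for all $\gamma>0$, every graph $G$ with $n\ge5$ nodes and $S(G)\ge(\frac{12}{23}-\gamma)n^2$ satisfies
\[
 \sum_{s\ \mathrm{exceptional}}(1+n_s)\ \le\ c_0\,(1+\sqrt\gamma\,n).
\]
\end{theorem}

In particular, graphs with $S(G)=(\frac{12}{23}-o(1))n^2$ have $(\frac{20}{23}+o(1))n$ distinct degrees. Of these, $(\frac{3}{23}+o(1))n$ are held by exactly two nodes, and only $o(n)$ nodes belong to larger classes.

\section{Discussion}

We have determined the maximal support size of a bidegree distribution up to a linear error. We add three remarks.

(i) In the exponential random graph model of \cite{SR}, every entry of the joint degree vector has its own parameter. Suppose that an entry vanishes for the observed graph but not for all graphs of the same order. Then the likelihood is strictly monotone in the corresponding parameter, which therefore has no finite maximum likelihood estimate. By Theorem~\ref{the:JDV}, every observation leaves at least a fraction $\frac{11}{23}-o(1)$ of the entries equal to zero, and this fraction is best possible.

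(ii) The layer $G_8$ contributes no new atoms, but something like it cannot be avoided. A node of degree close to $n$ must be adjacent to both members of many classes of size two. This wastes links at these classes. The last term in Lemma~\ref{the:Layers} accounts for the loss.

(iii) We do not determine the linear term in Theorem~\ref{the:JDV}. Also, Theorem~\ref{the:Stability} locates two thirds of the doubled degree classes, and only confines the remaining third to the range between $\frac{3}{23}n$ and $\frac{8}{23}n$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{the:Support}:(i)}
\label{sec:Lower}

The table lists the degree of the $i$-th smallest element of each block in each layer. The last column is its degree after step (a).
\[
\setlength{\arraycolsep}{5pt}
\begin{array}{c|ccccccc|cc|c}
 & G_1&G_2&G_3&G_4&G_5&G_6&G_7&G_8&G_9&\text{total}\\ \hline
 B_1& & &3h& &i& & & & &3h+i\\
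 B_2& &8h& &6h& &i& &i& &2(7h+i)\\
 B_3&8h&8h& & & & & &2h+i&i&2(9h+i)\\
 B_4& &8h& &2h& & &i& & &10h+i\\
 B_5&8h&8h& & &i& & & & &16h+i\\
 B_6&8h&8h&4h& & & & &i& &20h+i
\end{array}
\]
Hence a node $s$ has degree $2s$ if $s\in D$, and degree $s$ otherwise. Step (b) preserves these degrees, because a loop counts once.

Distinct primary layers join distinct pairs of blocks, so they are link-disjoint. The same holds for the two shifting layers, and every link or loop of a shifting layer has an end in $D$. After step (b), all multiplicities are therefore at most two, and every double link has an end in $D$. A node $s\in D$ has even degree, so it is incident to an even number of links of multiplicity one. It follows that step (c) can be carried out, that it produces a simple graph, and that $s'$ and $s''$ both have degree $s$. The number of nodes is $20h+3h+1$. The node $23h$ has degree $23h$, so it is adjacent to all other nodes and $\Gamma_h$ is connected.

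Each link $\{s,t\}$, $s\ne t$, of a primary layer now gives two atoms $(s,t)$ and $(t,s)$ of the bidegree distribution. Different links give different atoms. The numbers of such links in $G_1,\dots,G_7$ add up to
\[
 (32h^2-4h)+64h^2+12h^2+12h^2+(8h^2+2h)+h^2+9h^2\ =\ 138h^2-2h .
\]
Hence $S(\Gamma_h)\ge276h^2-4h$. \qed

\subsection{Proof of Theorem~\ref{the:Support}:(ii)}

The proof consists of three lemmas. Lemma~\ref{the:Layers} cuts the graph into layers and bounds the number of atoms in each. Lemma~\ref{the:Expansion} expands this bound around the profile of $\Gamma_h$, which produces a linear loss and a quadratic remainder. Lemma~\ref{the:Remainder} shows that the loss dominates the remainder.

Fix a graph $G$ with $n\ge5$ nodes and let $\tau=n/23$. For $x,y\in[0,23)$ define the step functions
\[
 \kappa(x)=n_{\floor{\tau x}},\qquad
 \bar e(x,y)=e(\floor{\tau x},\floor{\tau y}),\qquad
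 \chi(x,y)=1(\bar e(x,y)>0).
\]
Integrals without a specified domain are taken over $[0,23)$. By the definitions and \eqref{eq:SizeBias},
\begin{equation}
\label{eq:Scaled}
 \int\kappa=23,\qquad
 \int\bar e(x,y)\,dy\le x\kappa(x),\qquad
 \iint\chi=\frac{S(G)}{\tau^2}.
\end{equation}
Partition $[0,23)$ into \emph{vacant}, \emph{lower}, \emph{middle}, and \emph{upper} points by
\begin{align*}
 \cV&=\{\kappa=0\},\\
 \cL&=\{\kappa=1,\ x<8\},\\
 \cM&=\{\kappa=1,\ 8\le x<16\}\cup\{\kappa=2,\ x<9\}\cup\{\kappa\ge3,\ x<\tfrac{20}{3}\},\\
 \cU&=\{\kappa=1,\ x\ge16\}\cup\{\kappa=2,\ x\ge9\}\cup\{\kappa\ge3,\ x\ge\tfrac{20}{3}\}.
\end{align*}
The last three sets play the roles of $B_1$, $M$, and $U$ in Section~\ref{sec:Model}. Let $\cT=[21,23)\setminus\cV$, which is a subset of $\cU$, and denote
\[
 a=\abs{\cV},\quad m=\abs{\cM},\quad u=\abs{\cU},\quad w=\abs{\cT},\quad b=\int_{\cM}(\kappa-1).
\]
Since $\int(\kappa-1)=0$, we have
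\begin{equation}
\label{eq:Excess}
 a=\int(\kappa-1)_+\ \ge\ b .
\end{equation}

\begin{lemma}
\label{the:Layers}
We have
\begin{equation}
\label{eq:Layers}
 \frac{S(G)}{\tau^2}\ \le\ \int_{\cL}2x\,dx+\int_{\cM}x\kappa(x)\,dx+u(u+m)-\int_{\cT}(b-23+x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi$ is symmetric, and it vanishes when one of its arguments is vacant. We split the remaining pairs $(x,y)$ into three groups. The pairs with a coordinate in $\cL$ contribute at most $\int_{\cL}2x\,dx$ to $\iint\chi$, by $\chi\le\bar e$ and \eqref{eq:Scaled}. The pairs in $\cU\times\cU$ contribute at most $u^2$. The rest contribute
\[
 \iint_{\cM\times\cM}\chi+2\iint_{\cU\times\cM}\chi
 \ \le\ um+\iint_{[0,23)\times\cM}\chi .
\]
Because $\bar e-\chi\ge0$, it follows from \eqref{eq:Scaled} and symmetry that
\[
 \iint_{[0,23)\times\cM}\chi
 \ \le\ \int_{\cM}y\kappa(y)\,dy-\iint_{\cT\times\cM}(\bar e-\chi).
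\]
It remains to show that
\begin{equation}
\label{eq:Waste}
 \int_{\cM}\big(\bar e(x,y)-\chi(x,y)\big)\,dy\ \ge\ b-23+x\qquad\text{for all }x\in\cT .
\end{equation}

Fix $x\in\cT$, let $s=\floor{\tau x}$, and choose a node $i\in V_s$. Let $z_t$ be the number of nodes in $V_t\setminus\{i\}$ which are not adjacent to $i$. Then $\sum_t z_t=n-1-s\le\tau(23-x)$. If $y\in\cM$, then $\tau(x-y)>5\tau>1$, so that $t=\floor{\tau y}$ differs from $s$. Hence $i$ has $n_t-z_t$ neighbours in $V_t$, and
\[
 \bar e(x,y)-\chi(x,y)\ \ge\ \kappa(y)-1-z_{\floor{\tau y}} .
\]
Integrating over $y\in\cM$ gives \eqref{eq:Waste}. \qed
\end{proof}

Define
\[
 g(x)=
 \begin{cases}
 0, & 0\le x<3,\\
 2x-6, & 3\le x<9,\\
 12, & 9\le x<10,\\
 x+2, & 10\le x<16,\\
 18-(x-21)_+, & 16\le x<23,
 \end{cases}
\]
and
\[
 c(x)=
 \begin{cases}
 0, & x\in\cV,\\
 2x-6, & x\in\cL,\\
 (x-8)\kappa(x)+10, & x\in\cM,\\
 24-6\kappa(x)-(x-21)_+, & x\in\cU.
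 \end{cases}
\]
We call $R=g-c$ the \emph{loss}. Substituting the definitions of $\cL$, $\cM$, and $\cU$, and writing $\kappa=\kappa(x)$, we obtain
\begin{equation}
\label{eq:Loss}
 R(x)=
 \begin{cases}
 g(x), & \kappa=0,\\
 (6-2x)_+ +(1-\abs{x-9})_+, & \kappa=1,\\
 (6-2x)_+ +\min\{(x-10)_+,\,6\}, & \kappa=2,\\
 (6-2x)_+ +(\kappa-2)(8-x), & \kappa\ge3,\ x<\frac{20}{3},\\
 g(x)-6+6(\kappa-3), & \kappa\ge3,\ \frac{20}{3}\le x<16,\\
 6(\kappa-1), & \kappa\ge3,\ x\ge16.
 \end{cases}
\end{equation}
Let $\eta(x)=(\kappa(x)-2)_+$ for $x<16$, and $\eta(x)=(\kappa(x)-1)_+$ for $x\ge16$. Note that $8-x\ge\frac43$ in the fourth case of \eqref{eq:Loss}, and $g(x)-6\ge\frac43$ in the fifth. Hence $R\ge0$ everywhere, and
\begin{equation}
\label{eq:LossEta}
 R(x)\ \ge\ (6-2x)_+ +\tfrac43\eta(x)\qquad\text{for all }x\notin\cV .
\end{equation}

\begin{lemma}
\label{the:Expansion}
Let $Q=(u-8)(u+m-16)+(2-w)(b-2)$. Then
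\[
 \frac{S(G)}{\tau^2}\ \le\ 276-\int R+Q .
\]
\end{lemma}

\begin{proof}
We insert the identities
\begin{align*}
 u(u+m)&=(u-8)(u+m-16)+24u+8m-128,\\
 -wb&=(2-w)(b-2)-2b-2w+4
\end{align*}
into \eqref{eq:Layers}. Its right side becomes
\[
 Q-124+\int_{\cL}2x\,dx+\int_{\cM}\big((x-2)\kappa(x)+10\big)dx+\int_{\cU}\big(24-(x-21)_+\big)dx .
\]
Adding $138-6\int\kappa$, which is zero by \eqref{eq:Scaled}, turns this into $Q+14+\int c$. Finally, $\int c=\int g-\int R$ and $\int g=36+12+90+124=262$. \qed
\end{proof}

\begin{lemma}
\label{the:Remainder}
If $a\le\frac{13}{2}$, then $Q\le\frac{61}{64}\int R$.
\end{lemma}

\begin{proof}
Let $a_0$, $\eps_1$, $\eps_2$ be the measures of the parts of $\cV$ in $[0,8)$, $[8,16)$, $[16,23)$, respectively. Denote
\[
 \eps=\eps_1+\eps_2,\quad
 d=a_0-3,\quad
 v=\abs{\{x\in[8,9):\kappa(x)\le1\}},\quad
 \rho=\int\eta .
\]
Then $a-3=d+\eps$. We bound $\int R$ from below and $Q$ from above in terms of these quantities.

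\emph{Lower bound for the loss.}
Let
\[
 A_1=[0,3)\setminus\cV,\qquad A_2=[3,8)\cap\cV,\qquad A_3=\{x\in[8,9):\kappa(x)\le1\}.
\]
We claim that for all $x$,
\begin{align*}
 R(x)\ \ge\ &\abs{2x-6}\,1(x\in A_1\cup A_2)+(x-8)\,1(x\in A_3)+\tfrac43\eta(x)\\
 &+10\cdot1(x\in\cV\cap[8,16))+16\cdot1(x\in\cV\cap[16,23)).
\end{align*}
For $\kappa(x)\ge2$ this is \eqref{eq:LossEta}, and for $\kappa(x)=1$ it follows from \eqref{eq:Loss}. For $\kappa(x)=0$ it follows from $R=g$, because $g(x)=10+2(x-8)$ on $[8,9)$, $g\ge12$ on $[9,16)$, and $g\ge16$ on $[16,23)$.

The integral of $\abs{x-x_0}$ over a set of measure $r$ lying on one side of $x_0$ is at least $r^2/2$. The first term above therefore integrates to at least
\[
 \abs{A_1}^2+\abs{A_2}^2\ \ge\ (\abs{A_2}-\abs{A_1})^2\ =\ d^2,
\]
and the second to at least $v^2/2$. We conclude that
\begin{equation}
\label{eq:LossLower}
 \int R\ \ge\ d^2+\tfrac12v^2+\tfrac43\rho+10\eps_1+16\eps_2 .
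\end{equation}

\emph{Upper bound for the remainder.}
Let
\[
 p=\abs{\cU\cap[0,16)}-1,\qquad q=\abs{\{x<8:\kappa(x)\ge2\}}-1 .
\]
Every nonvacant $x\ge16$ lies in $\cU$, and every nonvacant $x\ge8$ lies in $\cM\cup\cU$. A point $x<8$ lies in $\cM\cup\cU$ exactly when $\kappa(x)\ge2$. Hence $u-8=p-\eps_2$ and $u+m-16=q-\eps$. Since $p,q\ge-1$ and $\eps\le a\le\frac{13}{2}$,
\[
 (u-8)(u+m-16)\ =\ pq-p\eps-q\eps_2+\eps\eps_2\ \le\ pq+\eps_1+\tfrac{17}{2}\eps_2 .
\]
Furthermore, $0\le2-w\le\eps_2$, and $b-2\le\frac92$ by \eqref{eq:Excess}. With $\Delta=p+q$, so that $pq\le\Delta^2/4$, we obtain
\begin{equation}
\label{eq:QDelta}
 Q\ \le\ \tfrac14\Delta^2+\eps_1+13\eps_2 .
\end{equation}

To estimate $\Delta$, consider the function
\[
 \psi(x)=1(x\in\cU,\ x<16)+1(\kappa(x)\ge2,\ x<9).
\]
Its integral is $(p+1)+(q+1)+(1-v)=\Delta+3-v$. It vanishes if $\kappa(x)\le1$ or $x\ge16$. For $x<16$, it equals one if $\kappa(x)=2$, and one or two if $\kappa(x)\ge3$. In all cases,
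\[
 (\kappa-1)_+-\eta\ \le\ \psi\ \le\ (\kappa-1)_+ .
\]
Integrating, and applying \eqref{eq:Excess} and $a-3=d+\eps$, gives
\begin{equation}
\label{eq:Delta}
 d+\eps+v-\rho\ \le\ \Delta\ \le\ d+\eps+v .
\end{equation}
In particular $\Delta\le a-2\le\frac92$. Also $\Delta\ge-2$, because $p,q\ge-1$.

We now use the following elementary fact. If $\alpha,\beta\ge0$ and $0\le y\le\alpha+\beta$, then $y^2\le\alpha^2+2y\beta$. This is trivial for $y\le\alpha$, and otherwise $y^2-\alpha^2=(y-\alpha)(y+\alpha)\le2y\beta$.

If $\Delta\ge0$, then $\Delta\le(\abs{d}+v)+\eps$ by \eqref{eq:Delta}. The above fact and the Cauchy--Schwarz inequality give
\[
 \Delta^2\ \le\ (\abs{d}+v)^2+9\eps\ \le\ 3\big(d^2+\tfrac12v^2\big)+9\eps .
\]
If $\Delta<0$, then $\abs{\Delta}\le\abs{d}+\rho$ by \eqref{eq:Delta}, and $\abs{\Delta}\le2$, so that $\Delta^2\le d^2+4\rho$. In both cases \eqref{eq:QDelta} implies
\[
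 Q\ \le\ \tfrac34\big(d^2+\tfrac12v^2+\tfrac43\rho\big)+\tfrac{13}{4}\eps_1+\tfrac{61}{4}\eps_2 .
\]
A termwise comparison with \eqref{eq:LossLower} proves the lemma. \qed
\end{proof}

We can now finish the proof of Theorem~\ref{the:Support}:(ii). Because $\chi$ vanishes when an argument is vacant,
\begin{equation}
\label{eq:ManyVacant}
 \frac{S(G)}{\tau^2}\ \le\ (23-a)^2\ <\ 276-\frac{15}{4}\qquad\text{if }a>\tfrac{13}{2}.
\end{equation}
On the other hand, Lemmas~\ref{the:Expansion} and~\ref{the:Remainder} show that
\begin{equation}
\label{eq:FewVacant}
 \frac{S(G)}{\tau^2}\ \le\ 276-\frac{3}{64}\int R\qquad\text{if }a\le\tfrac{13}{2}.
\end{equation}
Since $R\ge0$, in both cases $S(G)\le276\tau^2=\frac{12}{23}n^2$. \qed

\subsection{Proof of Theorem~\ref{the:JDV}}

The upper bound follows from \eqref{eq:SN} and Theorem~\ref{the:Support}:(ii). The lower bound is negative for $n\le23$, so assume that $n\ge24$. Let $h=\floor{(n-1)/23}$, so that $h\ge1$ and $\frac n{23}-1\le h\le\frac n{23}$. Adding isolated nodes to $\Gamma_h$ does not change its bidegree distribution. Hence \eqref{eq:SN} and Theorem~\ref{the:Support}:(i) give
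\[
 N_n\ \ge\ 138h^2-2h\ \ge\ 138\Big(\frac{n}{23}-1\Big)^2-\frac{2n}{23}\ \ge\ \frac{6}{23}n^2-13n .
\]
\qed

\subsection{Proof of Theorem~\ref{the:Stability}}

The sum in the statement is at most $2n$, so by enlarging $c_0$ we may assume that $\gamma\le\frac1{150}$. We keep the notation of the proof of Theorem~\ref{the:Support}:(ii). All implicit constants below are absolute. The assumption reads $S(G)/\tau^2\ge276-529\gamma$, where $529\gamma<\frac{15}{4}$. Hence $a\le\frac{13}{2}$ by \eqref{eq:ManyVacant}, and $\int R=O(\gamma)$ by \eqref{eq:FewVacant}.

Let $X=\{x:\kappa(x)\notin\mathcal K(x)\}$. If $\kappa(x)\ge3$, then \eqref{eq:LossEta} gives
\[
 R(x)\ \ge\ \tfrac43(\kappa(x)-2)\ \ge\ \tfrac13(1+\kappa(x)).
\]
If $x\in X$ and $\kappa(x)\le2$, then the first three cases of \eqref{eq:Loss} give
\[
 R(x)\ \ge\ \min\{1,\,\abs{x-3},\,\abs{x-8},\,\abs{x-10}\}.
\]
A point of the latter kind either lies within distance $\sqrt\gamma$ of $\{3,8,10\}$, or satisfies $R(x)\ge\sqrt\gamma$. These points therefore have total measure at most $6\sqrt\gamma+\gamma^{-1/2}\int R$, and
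\[
 \int_X(1+\kappa)\ \le\ 3\int R+3\Big(6\sqrt\gamma+\gamma^{-1/2}\int R\Big)\ =\ O(\sqrt\gamma).
\]

Let $s$ be exceptional. The interval $[s/\tau,(s+1)/\tau)$ is contained in $X$, except possibly when it contains one of the points $3,8,10$ and $n_s\le2$. There are at most three such values of $s$. Consequently,
\[
 \sum_{s\ \mathrm{exceptional}}(1+n_s)\ \le\ 9+\tau\int_X(1+\kappa)\ =\ O(1+\sqrt\gamma\,n).
\]
\qed

\end{document}
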